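# A short proof of Witten rigidity for ℤ/k Spin^c manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Yu proved rigidity and vanishing theorems for the mod $k$ elliptic genera of $\mathbb Z/k$ Spin$^c$ manifolds with circle action, settling a conjecture of Devoto. We give a short topological proof. The main step, the transfer to the fixed set of a finite cyclic group, is reduced to the Gysin sequence on a flag bundle. The proof needs no analysis, no Spin$^c$ structures on fixed sets and no comparison of orientations.

## 1. The theorem

A *$\mathbb Z/k$-manifold* is a compact manifold whose boundary is identified with $k$ disjoint copies of a closed manifold. As in [LY], we use the same letter for the space obtained by gluing these copies together. Actions, bundles (including tangent bundles), cohomology, $K$-theory and connected components all refer to this quotient. Write $R(S^1)=\mathbb Z[z^{\pm1}]$ and $u=c_1(z)\in H^2(BS^1;\mathbb Z)$. Let $C_n\subset S^1$ be the subgroup of order $n$.

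Let $X$ be a $\mathbb Z/k$-manifold of dimension $2l>0$ with a circle action. Fix the following equivariant data:

- a Spin$^c$ structure on $X$, with determinant line bundle $K_X$ and Dirac operator $D^X$;
- a complex bundle $W$ of rank $l'$ with $w_2(W)_{S^1}=w_2(TX)_{S^1}$;
- a square root $J$ of $\det W\otimes K_X^{-1}$, which exists by (T3) below;
- a real spin bundle $V$ of rank $2l''$.

Fix $N\ge1$ and a formal variable $y$ with $y^N=1$. We tacitly tensor all $K$-groups and representation rings with $\mathbb Z[y]/(y^N-1)$. Real bundles are complexified inside $\Lambda$ and $\operatorname{Sym}$. Put

$$
\begin{aligned}
R_1(V)&=(S^+V+S^-V)\otimes\bigotimes_{j\ge1}\Lambda_{q^j}V, &
R_3(V)&=\bigotimes_{j\ge1}\Lambda_{-q^{j-1/2}}V,\\
R_2(V)&=(S^+V-S^-V)\otimes\bigotimes_{j\ge1}\Lambda_{-q^j}V, &
R_4(V)&=\bigotimes_{j\ge1}\Lambda_{q^{j-1/2}}V,
\end{aligned}
$$

$$
Q_y(W)=\bigotimes_{j\ge0}\Lambda_{-y^{-1}q^j}\overline W\otimes\bigotimes_{j\ge1}\Lambda_{-yq^j}W=\sum_{\ell=0}^{N-1}y^\ell Q_\ell(W).
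$$

Fix $i\in\{1,2,3,4\}$ and let

$$
I=\operatorname{ind}\Big(D^X\otimes J\otimes\bigotimes_{j\ge1}\operatorname{Sym}_{q^j}TX\otimes R_i(V)\otimes Q_y(W)\Big).
$$

Here $\operatorname{ind}$ is the equivariant topological index of Freed and Melrose [FM], recalled in §2. The coefficient of each $y^\ell q^s$ in $I$ lies in $(\mathbb Z/k)[z^{\pm1}]$.

Let $\lambda_{S^1}=\frac12p_1(V+W-TX)_{S^1}\in H^4_{S^1}(X;\mathbb Z)$, and let $\lambda$ be its image in $H^4(X;\mathbb Z)$.

**Theorem 1.** *Let $e\in\mathbb Z$, and assume that*

- *(a) $\lambda=0$;*
- *(b) the restriction of $\lambda_{S^1}$ to the fixed set $X^{S^1}$ is $eu^2$;*
- *(c) $c_1(W)\equiv0 \pmod N$.*

*If $e=0$, then $I$ is independent of $z$. If $e<0$, then $I=0$.*

The main theorem of Liu and Yu [LY, Theorem 4.1] assumes (c) and $\lambda_{S^1}=eu^2$, which implies (a) and (b). Its conclusions are those of Theorem 1, read on the coefficient of each $y^\ell$. So Theorem 1 contains it for all $k,N,i,\ell$.

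### Previous work

For closed manifolds, Witten's rigidity conjecture was proved by Taubes [Ta] and Bott–Taubes [BT]. K. Liu [Li] found a short proof by modular invariance. Other proofs are due to Rosu [Ro], Ando–Basterra [AB], Ando [An] and Vergne [Ve]. Liu's proof and these later ones use complex coefficients, so they do not detect a mod $k$ index.

Liu, Ma and Zhang [LMZ] developed Taubes's method in integral $K$-theory for families. Devoto [De] conjectured rigidity for spin $\mathbb Z/k$-manifolds, and Zhang [Zh] proved an analytic mod $k$ fixed point formula in the spin case.

To my knowledge, [LY] is the only previous proof of the mod $k$ theorem. It first localizes Atiyah–Patodi–Singer boundary problems by Bismut–Lebeau estimates. It then follows [LMZ]: it constructs Spin$^c$ structures and $n$-th roots of line bundles over each $X^{C_n}$, introduces shift operators, and compares their gradings and weights across fixed components.

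### What is new

We keep the plan of Bott and Taubes, which is to show that $I$ is a quasi-periodic function of $z$ without poles. From Ando we take the use of cocharacter lattices and connected centralizers. The simplifications are these.

1. The transfer is done on a flag bundle over $X^{C_n}$. There the Gysin sequence produces the one line bundle that is needed (Lemma 5). This is the main new point. It replaces the roots of line bundles, the auxiliary Spin$^c$ structures, the parity lemmas and the distinction between even and odd $n$.
2. A Liouville lemma with arbitrary coefficients (Lemma 3) replaces the recursive formulas.
3. The classical argument of Atiyah and Segal (Lemma 2) replaces all the analysis.

No result of [LY] or [LMZ], and no rigidity theorem, is used. Liu and Yu also state a variant of their main theorem under a weaker hypothesis. Section 6 shows that this variant is false as stated.

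## 2. Standard tools

For an abelian group $A$, let $A(z)$ be the localization of $A[z^{\pm1}]$ at the elements $1-z^b$, $b\ge1$. These act injectively, so $A[z^{\pm1}]\subset A(z)$. All $K$-theory has compact supports. We use four classical facts.

**(T1) Localization** [Se, Prop. 4.1]. For a locally compact $S^1$-space $Y$, the restriction
$$K_{S^1}(Y)\to K_{S^1}(Y^{S^1})=K(Y^{S^1})[z^{\pm1}]$$
becomes an isomorphism after inverting all $1-z^b$. Segal states this at each prime with support $S^1$. These are exactly the primes containing no $1-z^b$, so no integer needs to be inverted.

**(T2) Splitting principle** ([Se, Prop. 3.8] or [At, §4], applied to $S^1\times H$). Let $H$ be a compact connected Lie group with maximal torus $\mathbb T$. Let $P\to Y$ be an $S^1$-equivariant principal $H$-bundle, with flag bundle $\pi:P/\mathbb T\to Y$. Then $\pi^*:K_{S^1}(Y)\to K_{S^1}(P/\mathbb T)$ has an $R(S^1)$-linear left inverse $\pi_*$, which commutes with restriction to closed invariant subsets of $Y$.

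**(T3) Line bundles** ([HY]; [AS2, Prop. 6.3]). On a finite $S^1$-CW complex, the equivariant first Chern class is a bijection from isomorphism classes of equivariant line bundles to $H^2_{S^1}(\,\cdot\,;\mathbb Z)$.

**(T4) Centralizers** [Bo, Thm. 3.4]. In a compact connected Lie group with simply connected commutator subgroup, the centralizer of every element is connected. The reference treats simply connected groups. The stated form follows because the group is generated by its commutator subgroup and a central torus.

### The mod $k$ index

Let $\Sigma$ be a Euclidean open half-space together with $k$ disjoint open discs in its boundary, identified by translations. Then $K(T\Sigma)=\mathbb Z/k$.

A $\mathbb Z/k$-manifold $M$ with circle action embeds equivariantly in some $\Sigma\times U$, where $S^1$ acts trivially on $\Sigma$ and linearly on $U$. The topological index [FM] is

$$
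\operatorname{ind}_M:K_{S^1}(TM)\longrightarrow K_{S^1}(T\Sigma\times TU)\cong(\mathbb Z/k)[z^{\pm1}].
$$

The arrow is the usual pushforward along an embedding: the Thom isomorphism of the complexified normal bundle, followed by extension by zero. The index of an operator is the index of its symbol.

For a component $F$ of $M^{S^1}$, put
$$\Delta(F,M)=\Lambda_{-1}(TM|_F/TF).$$
Modulo the nilpotent ideal $\widetilde K(F)$, this is a product of factors $1-z^{\pm b}$. Hence it is a unit of $K(F)(z)$.

**Lemma 2.** *For $\sigma\in K_{S^1}(TM)$,*
$$
\operatorname{ind}_M\sigma=\sum_F\operatorname{ind}_F\frac{\sigma|_{TF}}{\Delta(F,M)}\qquad\text{in }(\mathbb Z/k)(z).
$$

*Proof* (as in [AS1]). Let $\iota_!:K_{S^1}(TF)\to K_{S^1}(TM)$ be the pushforward. Its composite with restriction to $TF$ is multiplication by $\Delta(F,M)$. Transitivity of the Thom isomorphism gives $\operatorname{ind}_M\circ\,\iota_!=\operatorname{ind}_F$.

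The classes $\sigma$ and $\sum_F\iota_!(\sigma|_{TF}/\Delta(F,M))$ agree on $(TM)^{S^1}=\bigsqcup TF$. By (T1) they are equal after localization. Apply $\operatorname{ind}_M$. ∎

## 3. A Liouville lemma

For an abelian group $A$, let $A\{q\}$ be the group of series $\sum_{s\in\mathbb Q}a_sq^s$ with only finitely many nonzero terms below any bound on $s$. A nonzero series has an *order*, its least exponent, and a *leading coefficient*. Over a ring, a series is a unit if its leading coefficient is.

Call $f=\sum a_{s,h}q^sz^h\in A[z^{\pm1}]\{q\}$ *entire* if, for all rational $\beta$ and $C$, only finitely many nonzero terms have $s+\beta h\le C$. For such $f$ and $\beta\in\mathbb Q$, put
$$S_\beta f=f(q^\beta z)\in A[z^{\pm1}]\{q\}.$$

A *denominator* is an entire series $D$ with integer coefficients such that the leading coefficient of every $S_\beta D$ has the form $\pm z^h\prod_j(1-z^{b_j})$. Here $b_j\ge1$, and the product may be empty. Products of denominators are denominators.

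An element of $A(z)\{q\}$ is *meromorphic* if it equals $f/D$ with $f$ entire and $D$ a denominator. We then define
$$S_\beta(f/D)=S_\beta f/S_\beta D\in A(z)\{q\}.$$
Cross-multiplication shows that this is well defined. It respects sums, products and homomorphisms of coefficient groups.

**Lemma 3.** *Let $I\in A(z)\{q\}$ be meromorphic. Suppose that*

- *(i) $S_{\pm N}I=q^{-eN^2}z^{\mp2eN}I$;*
- *(ii) $S_\beta I\in A[z^{\pm1}]\{q\}$ for every $\beta\in\mathbb Q$.*

*If $e<0$, then $I=0$. If $e=0$, then $I\in A\{q\}$.*

*Proof.* We use Newton polygons, as in non-archimedean analysis. Suppose that $I=f/D\ne0$. On each bounded interval, the function
$$o_f(\beta)=\min\{s+\beta h: a_{s,h}\neq0\}$$
is the minimum of finitely many affine functions with rational coefficients. At rational $\beta$, its value is the order of $S_\beta f$. Its left and right slopes there are, respectively, the highest and lowest exponents of $z$ in the leading coefficient of $S_\beta f$. The same holds for $D$.

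By (ii), $S_\beta f=S_\beta D\cdot S_\beta I$ is an identity of series with Laurent polynomial coefficients. The leading coefficient of $S_\beta D$ has extreme coefficients $\pm1$. So the leading coefficients multiply, and their highest and lowest exponents add.

The piecewise linear function $o=o_f-o_D$ therefore has the same description in terms of $S_\beta I$. In particular its left slope is never less than its right slope, so $o$ is concave.

By (i), $o(\pm N)=o(0)-eN^2$. Concavity forces $e\ge0$. If $e=0$, it forces $o$ to be constant on $[-N,N]$, and then the leading coefficient of $I$ is independent of $z$.

Finally, let $e=0$ and let $I_0\in A\{q\}$ be the coefficient of $z^0$ in $I$. The series $I-I_0$ satisfies the hypotheses and has no $z^0$ terms. By the previous paragraph it is zero. ∎

## 4. A theta function identity

### The structure group

Twisting the Spin$^c$ structure by $J$, we may assume that $K_X=\det W$ and $J=1$. Our data then form an equivariant principal bundle $P\to X$ with group

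$$
G=\{(g,g')\in \mathrm{Spin}^c(2l)\times U(l'):\det g=\det g'\}\times\mathrm{Spin}(2l'').
$$

Here $\det g$ is the character defining the determinant line, and the last factor is omitted if $l''=0$. The group $G$ is connected. Its commutator subgroup is a product of simply connected spin and special unitary groups, so (T4) applies.

Let $\mathbb T\subset G$ be the standard maximal torus. Let $t_j,w_j,v_j$ be the characters into which the representations defining $TX,W,V$ split. In the corresponding coordinates, the lattice $\Pi=\operatorname{Hom}(S^1,\mathbb T)$ is

$$
\Pi=\Big\{\gamma=(\gamma_j;\gamma'_j;\gamma''_j)\in\mathbb Z^{l+l'+l''}:\ \sum\gamma_j+\sum\gamma_j'\text{ and }\sum\gamma''_j\text{ are even}\Big\}.
$$

Define

$$
\langle\gamma,\xi\rangle=\sum\gamma''_j\xi''_j+\sum\gamma'_j\xi'_j-\sum\gamma_j\xi_j,\qquad
\phi(\gamma)=\tfrac12\langle\gamma,\gamma\rangle,\qquad
d(\gamma)=\sum\gamma'_j .
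$$

For $\gamma\in\Pi$, let $\chi_\gamma\in R(\mathbb T)$ be the character corresponding to the linear form $\langle\gamma,\cdot\rangle$.

The form $\phi$ is integer valued on $\Pi$. It is thus an integral quadratic polynomial, that is, an element of $H^4(B\mathbb T;\mathbb Z)$. This group is torsion free and $2\phi=p_1(V+W-TX)$ for the universal bundles. So $\phi$ is the universal class $\frac12p_1(V+W-TX)$.

(The class $\frac12p_1$ does not depend on the spin structure. Two choices differ by a pullback of $\frac12p_1$ of a trivial bundle on $\mathbb{RP}^\infty$ with its nontrivial spin structure. This element of $H^4(\mathbb{RP}^\infty;\mathbb Z)=\mathbb Z/2$ is detected by its reduction $w_4=0$.)

### The series $\Phi_\xi$

Put
$$\theta(x)=(1-x^{-1})\prod_{j\ge1}(1-q^jx)(1-q^jx^{-1}),\qquad\text{so that}\qquad\theta(qx)=-q^{-1}x^{-1}\theta(x).$$

For $s\in\mathbb Q$, define

$$
\theta_s(x)=\begin{cases}\theta(q^sx)/(1-x^{-1}),&s\in\mathbb Z,\\ \theta(q^sx),&s\notin\mathbb Z.\end{cases}
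$$

The leading coefficient of $\theta_s(x)$ is a power of $x$ up to sign. So $\theta_s(x)$ is a unit of $\mathbb Z[x^{\pm1}]\{q\}$, and $\theta(z^b)$ is a denominator for each $b\ge1$.

On $\mathbb T$ we have $Q_y(W)=\prod\theta(yw_j)$ and $R_i(V)=\prod\rho_i(v_j)$, where

$$
\rho_1=x^{1/2}\theta(-x),\quad \rho_2=x^{1/2}\theta(x),\quad \rho_3=\theta(q^{-1/2}x),\quad \rho_4=\theta(-q^{-1/2}x).
$$

Here and below, other conventions for grading spinors would only change the overall sign of $I$.

For $\xi\in\Pi\otimes\mathbb Q$, let $S_\xi$ multiply each character $\chi$ of $\mathbb T$ by $q^{\chi(\xi)}$, where $\chi(\xi)\in\mathbb Q$ is the natural pairing. Define elements of $R(\mathbb T)\{q\}$ by

$$
\Theta=\Big(\prod w_j\Big/\prod t_j\Big)^{1/2}\prod\theta(yw_j)\prod\rho_i(v_j),\qquad
\Phi_\xi=\frac{S_\xi\Theta}{\prod_j\theta_{\xi_j}(t_j)} .
$$

The square roots combine into characters of $\mathbb T$, by the parity conditions defining $\Pi$.

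**Lemma 4.** *For $\gamma\in\Pi$ and $\xi\in\Pi\otimes\mathbb Q$,*
$$
\Phi_{\xi+\gamma}=y^{-d(\gamma)}\,q^{\phi(\xi)-\phi(\xi+\gamma)}\,\chi_\gamma^{-1}\,\Phi_\xi .
$$

*Proof.* Let $b\in\mathbb Z$ and $c\in\{1,-1,y\}$. The substitution $x\mapsto q^bx$ multiplies both $x^{1/2}\theta(cx)$ and $\theta(cq^{-1/2}x)$ by $(-c)^{-b}q^{-b^2/2}x^{-b}$. Hence $S_\gamma$ multiplies
$$
\frac{\Theta}{\prod\theta(t_j)}=\frac{\prod w_j^{1/2}\theta(yw_j)\ \prod\rho_i(v_j)}{\prod t_j^{1/2}\theta(t_j)}
$$
by $y^{-d(\gamma)}q^{-\phi(\gamma)}\chi_\gamma^{-1}$. The signs cancel by the parity conditions defining $\Pi$.

Now apply $S_\xi$, working with the non-zero-divisors $1-t_j^{-1}$ inverted. Then multiply by $\prod_{\xi_j\in\mathbb Z}(1-t_j^{-1})$, which is the same for $\xi$ and $\xi+\gamma$. ∎

## 5. Proof of Theorem 1

We check the hypotheses of Lemma 3, with $A=(\mathbb Z/k)[y]/(y^N-1)$.

### Step 1. The fixed point terms

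Let $\sigma$ be the symbol of $D^X$. Lemma 2 gives $I=\sum_F\operatorname{ind}_F a_F$, where $F$ runs over the components of $X^{S^1}$ and

$$
a_F=\frac{\sigma|_{TF}\,R_i(V)\,Q_y(W)}{E_F},\qquad E_F=\Delta(F,X)\prod_{j\ge1}\Lambda_{-q^j}(TX|_F).
$$

The numerator and $E_F$ are entire. Modulo $\widetilde K(F)$, the series $E_F$ is a product $D$ of factors $\theta_0(1)$ and $(1-z^b)\theta(z^b)$. This $D$ is a denominator. Since $D-E_F$ is nilpotent, $1/E_F$ is the finite sum $\sum_{j\ge0}(D-E_F)^j/D^{j+1}$. So $a_F$ and $I$ are meromorphic, and

$$
S_\beta I=\sum_F\operatorname{ind}_F S_\beta a_F. \tag{1}
$$

Let $\pi:\widetilde X=P/\mathbb T\to X$ be the flag bundle. Each character of $\mathbb T$ defines an equivariant line bundle on $\widetilde X$, which we denote by the same letter. Thus $\pi^*TX=\bigoplus t_j$.

As a graded Clifford module, the pulled-back spinor bundle is $\Lambda(\bigoplus t_j)\otimes(\prod w_j/\prod t_j)^{1/2}$. So $\pi^*\sigma$ is $(\prod w_j/\prod t_j)^{1/2}$ times the Thom class of $\bigoplus t_j$. The Thom class of $t_j$ restricts to $1-t_j$ on the zero section.

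Let $\widetilde F$ be a component of $\widetilde X^{S^1}$ over $F$. There is at least one, since every homomorphism $S^1\to G$ is conjugate into $\mathbb T$. Over $\widetilde F$, the circle acts on $P$ by $z\cdot p=p\,\mu(z)$ for some $\mu\in\Pi$, which we call the *weight* of $\widetilde F$.

Let $x\in H^2(\widetilde F;\mathbb Z)\otimes\Pi$ be the ordinary Chern class of the $\mathbb T$-bundle $P\to\widetilde X$ over $\widetilde F$. Its equivariant Chern class is $x+\mu u$. Hypothesis (b) gives
$$\phi(x)+\langle\mu,x\rangle u+\phi(\mu)u^2=eu^2\qquad\text{in }H^*(\widetilde F;\mathbb Z)[u].$$
Since $c_1(\chi_\mu)_{S^1}=\langle\mu,x\rangle+2\phi(\mu)u$, it follows that

$$
\phi(\mu)=e,\qquad \chi_\mu|_{\widetilde F}=z^{2e}. \tag{2}
$$

Over $\widetilde F$ we have $\pi^*TF=\bigoplus_{\mu_j=0}t_j$. Let $\kappa$ be its Thom class. We also have $\pi^*\Delta(F,X)=\prod_{\mu_j\ne0}(1-t_j)(1-t_j^{-1})$. The factors $1-t_j$ cancel against those coming from $\pi^*\sigma$, leaving

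$$
\pi^*a_F=\frac{\kappa\,\Theta}{\prod_{\mu_j=0}\theta_0(t_j)\prod_{\mu_j\neq0}\theta(t_j)}\qquad\text{over }\widetilde F.
$$

On $\widetilde F$, a character $\chi$ is an ordinary line bundle times $z^{\chi(\mu)}$. So $S_\beta$ acts on it as $S_{\beta\mu}$ does. Therefore

$$
\pi^*S_\beta a_F=\frac{\kappa\,\Phi_{\beta\mu}}{\prod_{\mu_j\neq0,\ \beta\mu_j\in\mathbb Z}(1-t_j^{-1})}\qquad\text{over }\widetilde F. \tag{3}
$$

### Step 2. Quasi-periodicity

Lemma 4 with $\xi=0$ and $\gamma=\pm N\mu$, together with (2) and $y^N=1$, gives
$$\Phi_{\pm N\mu}=q^{-eN^2}z^{\mp2eN}\Phi_0\qquad\text{on }\widetilde F.$$
By (3), the series $S_{\pm N}a_F$ and $q^{-eN^2}z^{\mp2eN}a_F$ have the same pullback over every $\widetilde F$ above $F$. By (T1) they have the same pullback to all of $\pi^*TF$. By (T2) they are equal. With (1), this proves condition (i) of Lemma 3.

### Step 3. Absence of poles

Write $\beta=a/n$ in lowest terms, with $n\ge1$. Let $Z$ be a component of $X^{C_n}$ that meets $X^{S^1}$. It is a $\mathbb Z/k$-manifold with circle action. By (1), condition (ii) will follow once we show that

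$$
\sum_{F\subset Z}\operatorname{ind}_F S_\beta a_F\in A[z^{\pm1}]\{q\}. \tag{4}
$$

We will exhibit this sum as an index on $Z$.

Choose a component $\widetilde F_0$ of $\widetilde X^{S^1}$ over $Z$, and let $m$ be its weight. Let $\zeta$ generate $C_n$, and let $H\subset G$ be the centralizer of $m(\zeta)$. It is connected by (T4), and $\mathbb T$ is a maximal torus of $H$.

For $p\in P|_Z$, write $\zeta\cdot p=p\,g(p)$. Then $g(p)^n=1$. Such elements form finitely many conjugacy classes and $P|_Z$ is connected, so $g(p)$ is always conjugate to $m(\zeta)$. Hence
$$P_Z=\{p\in P|_Z:\ \zeta\cdot p=p\,m(\zeta)\}$$
is an $S^1$-equivariant principal $H$-bundle over $Z$. Its flag bundle $\widetilde Z=P_Z/\mathbb T\subset\widetilde X$ is connected. From now on, $\pi$ denotes the projection $\widetilde Z\to Z$.

The fixed set $\widetilde Z^{S^1}$ is the union of those $\widetilde F$ over $Z$ whose weight satisfies $\mu(\zeta)=m(\zeta)$. For each of them we can write
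$$\mu=m+n\gamma,\qquad \gamma=\gamma(\widetilde F)\in\Pi .$$

**Lemma 5.** *There is an equivariant line bundle $\mathcal L$ on $\widetilde Z$ such that, for every $\widetilde F\subset\widetilde Z$,*
$$\mathcal L|_{\widetilde F}\cong\chi_\gamma|_{\widetilde F}.$$
*Moreover, $d(\gamma)\equiv0\pmod N$ for every such $\widetilde F$.*

*Proof.* Define a second circle action on the $\mathbb T$-bundle $P_Z\to\widetilde Z$ by
$$z*p=(z\cdot p)\,m(z)^{-1}.$$
It covers the given action on $\widetilde Z$, and $\zeta$ acts trivially. So it is an action of the circle $S'=S^1/C_n$. Let $u'\in H^2(BS';\mathbb Z)$ be the generator that pulls back to $nu$.

Let $c\in H^2_{S'}(\widetilde Z;\mathbb Z)\otimes\Pi$ be the equivariant Chern class for this action. Over $\widetilde F$ we have $z*p=p\,\gamma(z^n)$, so
$$c|_{\widetilde F}=x+\gamma u'.$$
We use the exact Gysin sequence
$$H^{j-2}_{S'}(\widetilde Z)\xrightarrow{\ u'\ }H^j_{S'}(\widetilde Z)\longrightarrow H^j(\widetilde Z).$$

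First take $j=4$ and integer coefficients. The class $\phi(c)$ maps to $\pi^*\lambda$, which is zero by (a). Thus $\phi(c)=u'\alpha$ for some $\alpha\in H^2_{S'}(\widetilde Z;\mathbb Z)$. On $\widetilde F$ this reads
$$u'\alpha=\phi(x)+\langle\gamma,x\rangle u'+\phi(\gamma)u'^2\qquad\text{in }H^*(\widetilde F;\mathbb Z)[u'].$$
Comparing coefficients gives $\alpha|_{\widetilde F}=\langle\gamma,x\rangle+\phi(\gamma)u'$.

By (T3), the image of $\alpha$ in $H^2_{S^1}(\widetilde Z;\mathbb Z)$ is the Chern class of an equivariant line bundle $\mathcal L$. By (2), $\phi(\mu)=e=\phi(m)=\phi(\mu-n\gamma)$, so $n\phi(\gamma)=\langle\gamma,\mu\rangle$. Therefore, on $\widetilde F$,
$$c_1(\mathcal L)_{S^1}=\langle\gamma,x\rangle+n\phi(\gamma)u=\langle\gamma,x+\mu u\rangle=c_1(\chi_\gamma)_{S^1}.$$
This proves the first claim.

Next take $j=2$ and coefficients $\mathbb Z/N$. The class $d(c)$ maps to $\pi^*c_1(W)$, which is zero by (c). Since $\widetilde Z$ is connected, $d(c)=bu'$ for a constant $b\in\mathbb Z/N$. Restricting to a point of $\widetilde F$ gives $d(\gamma)\equiv b$. On $\widetilde F_0$ we have $\gamma=0$, so $b=0$. ∎

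We return to the original action. We have $\beta\mu=\beta m+a\gamma$, and $\phi(\beta\mu)=\phi(\beta m)$ by (2). So Lemmas 4 and 5 give

$$
\Phi_{\beta\mu}=\mathcal L^{-a}\,\Phi_{\beta m}\qquad\text{on every }\widetilde F\subset\widetilde Z. \tag{5}
$$

The right side is defined on all of $\widetilde Z$.

On $\widetilde Z$, the element $\zeta$ acts on $t_j$ by $\zeta^{m_j}$. Thus $\pi^*TZ=\bigoplus_{n\mid m_j}t_j$. Let $\kappa_Z$ be the Thom class of this complex bundle, and put
$$\tau=\kappa_Z\,\mathcal L^{-a}\,\Phi_{\beta m}\in K_{S^1}(\pi^*TZ)\{q\}.$$

Let $\widetilde F\subset\widetilde Z$ lie over $F$. The conditions $n\mid m_j$, $n\mid\mu_j$ and $\beta\mu_j\in\mathbb Z$ are equivalent. Write $\prod'$ for the product over the $j$ that satisfy them and have $\mu_j\ne0$. Over $\widetilde F$,
$$\kappa_Z|_{\pi^*TF}=\kappa\,{\prod}'(1-t_j),\qquad \pi^*\Delta(F,Z)={\prod}'(1-t_j)(1-t_j^{-1}).$$
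So (3) and (5) say that
$$\tau|_{\pi^*TF}=\pi^*\big(\Delta(F,Z)\,S_\beta a_F\big)$$
over each such $\widetilde F$. By (T1), this identity holds over all of $\pi^{-1}(F)$, after localization.

Apply the map $\pi_*$ of (T2), for the group $H$ and the spaces $TF\subset TZ$. We get
$$(\pi_*\tau)|_{TF}=\Delta(F,Z)\,S_\beta a_F\qquad\text{for every }F\subset Z.$$
Lemma 2 for $Z$ now gives
$$\sum_{F\subset Z}\operatorname{ind}_F S_\beta a_F=\operatorname{ind}_Z(\pi_*\tau)\in A[z^{\pm1}]\{q\}.$$
This is (4). Both conditions of Lemma 3 hold, and Theorem 1 follows. ∎

## 6. Hypothesis (a) cannot be dropped

Theorem 4.4 of [LY] asserts the same conclusions with the condition $\lambda_{S^1}=eu^2$ replaced by the following one:

> (∗) For every nontrivial closed subgroup $C\subset S^1$, the restriction of $\lambda_{S^1}-eu^2$ to $X^C\times BC$ is the pullback of $\lambda|_{X^C}$.

The example below satisfies (b), (c) and (∗) with $e=0$, and its class $\lambda$ is torsion. It is not rigid. The action is nontrivial but not effective, which [LY] allows.

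Let $k\ge3$ be odd. Let $B$ be the oriented $\mathbb Z/k$-surface obtained by removing $k$ discs from a sphere. Then $H^2(B;\mathbb Z)=\mathbb Z/k$ and $H^2(B;\mathbb Z/2)=0$, so $B$ is spin. Let $L$ be the line bundle for which $L-1$ is the Bott class of a small interior disc, and put $x=c_1(L)$. Then $L^k=1$ and $L+L^{-1}=2$ in $K(B)$. The Dirac operator twisted by $L-1$ has index $\pm1\in\mathbb Z/k$.

Let $X=S^2\times B$, with the circle rotating $S^2$ at speed $2k$. Let $E$ be the equivariant line bundle of degree one on $S^2$ with weights $2k$ and $0$ at the poles. Then $TS^2=(Ez^{-k})^2$. Take $W=0$, and let $V$ be the real bundle underlying
$$EL\oplus Ez^{-2k}.$$
The determinant of this sum is $(EL^{(k+1)/2}z^{-k})^2$. So both $X$ and $V$ are equivariantly spin.

Put $h=c_1(E)_{S^1}$. Using $h(h-2ku)=0$ and $x^2=0$, we find
$$2\lambda_{S^1}=(h+x)^2+(h-2ku)^2-(2h-2ku)^2=2hx.$$
Since $H^*_{S^1}(X;\mathbb Z)$ has no $2$-torsion, $\lambda_{S^1}=hx$.

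This class vanishes on $X^{S^1}$, because $h$ restricts to $2ku$ or $0$, and $kx=0$. So (b) holds with $e=0$. If $C\subset C_{2k}$, then $C$ acts trivially on $X$, $E$ and $L$, so (∗) holds for $C$. For every other $C$ we have $X^C=X^{S^1}$, so (∗) holds again.

For $i=4$, the coefficient of $q^{1/2}$ in $I$ is $\operatorname{ind}(D^X\otimes V_{\mathbb C})$. The restrictions of $V_{\mathbb C}$ to the two fixed copies of $B$ differ by $(L-1)(z^{2k}-z^{-2k})$. Lemma 2 gives
$$\operatorname{ind}(D^X\otimes V_{\mathbb C})=\pm\frac{z^{2k}-z^{-2k}}{z^k-z^{-k}}=\pm(z^k+z^{-k}),$$
which is not constant mod $k$. By the Freed–Melrose theorem, the same holds for the Atiyah–Patodi–Singer indices used in [LY, Theorem 4.4]. That variant therefore fails as stated. The main theorem of [LY] is unaffected.
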